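\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Exp}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ash}{\cA^{\sharp}}
\newcommand{\Afl}{\cA^{\flat}}

\title{A short proof of the weak coupling limit of the Anisotropic KPZ equation}
\author{Claude}
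\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional anisotropic KPZ equation
\[
\partial_t h=\tfrac12\Delta h+\lambda\big((\partial_1h)^2-(\partial_2h)^2\big)+\xi
\]
with the nonlinearity cut off at frequency $N$ and $\lambda=\hat\lambda/\sqrt{\log N}$.
Cannizzaro, Erhard and Toninelli proved that, for every $\hat\lambda>0$, its solution
converges to that of a stochastic heat equation with diffusivity
$\sqrt{1+2\hat\lambda^2/\pi}$. We give a short, self-contained proof of their theorem,
zero mode and tightness included. In the Hermite basis the generator is, up to an error
controlled by counting lattice points, a nearest-neighbour operator on a forest.
On the forest a single geometric series produces approximate eigenfunctions.
No off-diagonal estimate, truncation of the chaos expansion or identification of a
quadratic variation is needed, and the semigroup is shown to converge at rate
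$(\log N)^{-1/2}$ on polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The equation of Kardar, Parisi and Zhang \cite{KPZ},
\[
\partial_t h=\tfrac12\Delta h+\lambda\langle\nabla h,Q\nabla h\rangle+\xi ,
\]
describes an interface $h$ growing under a space-time white noise $\xi$. In two dimensions
it is formally invariant under diffusive scaling, so the solution theories for subcritical
equations do not apply. Wolf \cite{W} predicted that its large-scale behaviour is decided by
the sign of $\det Q$. The case $Q=\mathrm{diag}(1,-1)$ is called the Anisotropic KPZ (AKPZ)
equation. No Cole--Hopf transform is available for it, but it preserves the Gaussian free
field \cite{CES}. If the nonlinearity is cut off at frequency $N$ and $\lambda$ is fixed,
the diffusivity diverges logarithmically in $N$ \cite{CET20}. Cannizzaro, Erhard and Toninelli
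\cite{CET} showed that for $\lambda=\hat\lambda/\sqrt{\log N}$ the solution converges to a
linear equation with renormalised coefficients. The purpose of this note is to give a simpler
proof of that result.

The proof in \cite{CET} truncates the generator at the $n$-th Wiener chaos and solves the
truncated equation by an iteration going back to \cite{Yau}. A Replacement Lemma approximates
each iterate by a diagonal operator, after separate bounds on two kinds of off-diagonal terms.
One then sends $N$ and $n$ to infinity in turn, and identifies the limiting quadratic variation
by an analysis of Feynman diagrams. The closest simplification is due to Cannizzaro, Gubinelli
and Toninelli \cite{CGT}, who treat the stochastic Burgers equation; see also the lecture notes
\cite{CT} and the adaptation to Navier--Stokes in \cite{KRYZ}. They replace the iteration by one
ansatz, built on a scale-dependent diffusivity, and use a martingale problem with linear and
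quadratic observables. The Replacement Lemma, a priori estimates for the generator equation and
the double limit remain. For the Burgers equation, Cannizzaro, Moulard and Toninelli \cite{CMT}
went beyond weak coupling and proved convergence of the semigroup through a finer analysis of
the resolvent; see \cite{CKM,M} for further developments.

Our argument runs as follows. A Hermite polynomial is indexed by a finite configuration of
momenta, and the nonlinearity acts by splitting one momentum into two, or by the reverse
operation. Call a splitting \emph{sharp} if both new momenta are longer than the Euclidean norm
of the whole configuration, and \emph{flat} otherwise.
\begin{itemize}
\item Flat splittings are too few to produce a logarithm, so they are negligible
(Lemma~\ref{l:flat}).
\item A sharp splitting can be undone in only one way, by merging the two longest momenta.
Sharp splittings therefore form a forest, and there are no off-diagonal terms
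(Lemma~\ref{l:forest}). The effective diffusivity comes from one Riemann sum
(Lemma~\ref{l:sum}).
\item Since the effective diffusivity is bounded, the natural series for an approximate
eigenfunction converges geometrically, for every $\hat\lambda$, and need not be truncated
(Proposition~\ref{p:eigen}).
\end{itemize}
This works for all Hermite polynomials at once, and hence gives convergence of the semigroup.
The zero mode requires no separate argument: after a Fourier transform in that variable, it is
one more momentum that can be split.

Several ingredients are borrowed. The scale-dependent diffusivity is that of \cite{CET}, and the
form of the series in Section~\ref{s:gen} is the ansatz of \cite{CGT}. The passage through the
semigroup follows \cite{CMT}. Frequency splittings of the antisymmetric part of the generator
appear in \cite{GP} and in \cite{CMT}, from which we take the symbols $\sharp$ and $\flat$. We
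claim no priority for such splittings, or for the use of scale separation against off-diagonal
terms. The diagonal recursion on a tree is familiar from \cite{AAT}. Invariance and tightness are
from \cite{CES}, and Lemma~\ref{l:ito} is the It\^o trick of \cite{GJ}. Our contribution is the
combination of the three points above with the treatment of the zero mode, which reduces the
theorem to the elementary estimates of Sections~\ref{s:diff} and~\ref{s:gen}. No result of the
works just cited is assumed: what we need is proved below from textbook stochastic analysis.

\subsection{The equation and the main result}

Let $\T^2$ be the torus of side $2\pi$, fix $\hat\lambda>0$, and let $N\ge4$. We study
\begin{equation}\label{e:AKPZ}
\partial_t h^N=\tfrac12\Delta h^N+\lambda_N\,\cN^N[h^N]+\xi,\qquad h^N_0=\chi,\qquad
\lambda_N=\frac{\hat\lambda}{\sqrt{\log N}},
\end{equation}
where
\[
\cN^N[h]=\Pi_N\big((\Pi_N\partial_1h)^2-(\Pi_N\partial_2h)^2\big)
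\]
and $\Pi_N$ is the projection onto the Fourier modes $|k|\le N$.

\begin{definition}
The solution of \eqref{e:AKPZ} is \emph{almost-stationary} if $\chi$ is independent of $\xi$,
does not depend on $N$, and $(-\Delta)^{1/2}\chi$ is a spatial white noise with zero average.
The zero mode of $\chi$ is an arbitrary random variable.
\end{definition}

Throughout, $h^N$ is almost-stationary, $\Exp$ is the expectation with respect to its law, and
\[
\nu=\sqrt{1+2\hat\lambda^2/\pi}\,.
\]
The bulk diffusion coefficient of $h^N$ is
\[
\mathrm D^N_{\rm bulk}(t)=1+\frac{2\lambda_N^2}{t}\int_0^t\!\int_0^s\!\int_{\T^2}
\Exp\big[\cN^N[h^N](r,x)\,\cN^N[h^N](0,0)\big]\,\dd x\,\dd r\,\dd s .
\]
We prove both theorems of \cite{CET}. The second is the main one, and here the first is a
corollary of it.

\begin{theorem}\label{t:bulk}
For all $\hat\lambda>0$ and $t>0$, $\lim_{N\to\infty}\mathrm D^N_{\rm bulk}(t)=\nu$.
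\end{theorem}

\begin{theorem}\label{t:main}
For all $\hat\lambda>0$ and $T>0$, $h^N$ converges in law in $C([0,T],\mathcal D'(\T^2))$,
as $N\to\infty$, to the solution of
\begin{equation}\label{e:SHE}
\partial_t h=\tfrac\nu2\Delta h+\sqrt\nu\,\xi,\qquad h_0=\chi .
\end{equation}
\end{theorem}

\subsection*{Organization of the article}
Section~\ref{s:prelim} writes the generator in the Hermite basis. In Section~\ref{s:diff} we split
it and compute the effective diffusivity. Section~\ref{s:gen} constructs the approximate
eigenfunctions, and Section~\ref{s:conv} deduces the two theorems.

\subsection*{Notations}
We set $e_k(x)=e^{ik\cdot x}/(2\pi)$ and $\hat h(k)=h(e_{-k})$ for $k\in\Z^2$, and
\[
\lambda=\lambda_N,\qquad \Z^2_0=\Z^2\setminus\{0\},\qquad \Lambda=\{k\in\Z^2_0:|k|\le N\}.
\]
The dependence on $N$ is mostly left implicit. Constants in $\lesssim$ and $O(\cdot)$ may depend on
$\hat\lambda$, and on further parameters only where this is stated. They never depend on $N$.

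\section{Preliminaries}\label{s:prelim}

We use the coordinates $z=\hat h^N(0)$ and $u_k=|k|\hat h^N(k)$, $k\in\Z_0^2$. At time zero
$u=(u_k)$ has the law $\PP$ of white noise: it is centred Gaussian with $\overline{u_k}=u_{-k}$
and $\EE[u_ku_\ell]=\mathbf 1_{k+\ell=0}$.

\subsection{Wiener space}

Write $\langle f,g\rangle=\EE[\bar fg]$ and $\|\cdot\|$ for the scalar product and norm of the
complex space $L^2(\PP)$. On polynomials in the $u_k$, let $a_k=\partial/\partial u_k$, with $u_k$
and $u_{-k}$ treated as independent variables. Gaussian integration by parts gives
\[
a_k^*=u_k-a_{-k},\qquad [a_k,a_\ell^*]=\mathbf 1_{k=\ell},\qquad [a_k,a_\ell]=[a_k^*,a_\ell^*]=0 .
\]
A \emph{configuration} is a finitely supported map $\alpha:\Z^2_0\to\{0,1,2,\dots\}$, viewed as a
multiset of momenta. Its size is $|\alpha|=\sum_k\alpha_k$. We write $\delta_k$ for the
configuration consisting of the single momentum $k\ne0$, and set $\delta_0=0$. The Hermite polynomials
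\[
\Phi_\alpha=\prod_k\frac{(a_k^*)^{\alpha_k}}{\sqrt{\alpha_k!}}\,1
\]
form an orthonormal basis of $L^2(\PP)$, and
\begin{equation}\label{e:ladder}
a_k\Phi_\alpha=\sqrt{\alpha_k}\,\Phi_{\alpha-\delta_k},\qquad
a_k^*\Phi_\alpha=\sqrt{\alpha_k+1}\,\Phi_{\alpha+\delta_k}.
\end{equation}
Let $\cP$ be the space of polynomials in $(u_k)_{k\in\Lambda}$ and $\cP_n$ the subspace of those of
degree at most $n$. The latter is spanned by the $\Phi_\alpha$ with $\alpha$ supported in $\Lambda$
and $|\alpha|\le n$. Until the end of Section~\ref{s:gen}, operators act on $\cP$ and configurations
are supported in $\Lambda$.

\subsection{The equation in Fourier variables and its generator}

The $k$-th Fourier mode of the nonlinearity vanishes for $|k|>N$, and for $|k|\le N$ it equals
\[
\cN_k(u)=\sum_{\substack{\ell,m\in\Lambda\\ \ell+m=k}}K_{\ell,m}u_\ell u_m,\qquad
K_{\ell,m}=\frac1{2\pi}\,\frac{\ell_2m_2-\ell_1m_1}{|\ell||m|}.
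\]
Note that $|K|\le1/(2\pi)$, and that $\sum_{\ell\in\Lambda}K_{\ell,-\ell}=0$, as one sees by
exchanging the two coordinates. Equation \eqref{e:AKPZ} becomes
\begin{equation}\label{e:SDE}
\dd u_k=\big(-\tfrac12|k|^2u_k+\lambda|k|\cN_k(u)\big)\dd t+|k|\,\dd B(k),\qquad
\dd z=\lambda\,\cN_0(u)\,\dd t+\dd B(0),
\end{equation}
with Brownian motions satisfying $\overline{B(k)}=B(-k)$ and
$\dd\langle B(k),B(\ell)\rangle=\mathbf 1_{k+\ell=0}\,\dd t$.

Fix $\theta\in\R$, the Fourier variable dual to $z$, and put $D_0=i\theta$ and $D_k=|k|a_k$ for
$k\neq0$. By It\^o's formula, for $f\in\cP$,
\begin{equation}\label{e:Ito}
e^{i\theta(z_t-z_0)}f(u_t)=f(u_0)+\int_0^te^{i\theta(z_s-z_0)}\cL f(u_s)\,\dd s+M_t ,
\end{equation}
where $M$ is a continuous local martingale with
$\dd\langle M,\bar M\rangle_t=\sum_{|k|\le N}|D_kf(u_t)|^2\dd t$, and
\[
\cL=-\cS+\cA,\qquad \cS=\frac12\sum_{|k|\le N}D_k^*D_k,\qquad \cA=\lambda\sum_{|k|\le N}\cN_kD_k .
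\]

\begin{lemma}\label{l:basic}
The operator $\cA$ is skew-symmetric. The system \eqref{e:SDE} has a unique global solution, and
$\PP$ is invariant for $u$. If $u_0$ has law $\PP$ and $t>0$, then
$(z_{t-s}-z_t,u_{t-s})_{s\le t}$ has the same law as $(z_s-z_0,u_s)_{s\le t}$ for the system with
$-\lambda$ in place of $\lambda$.
\end{lemma}

\begin{proof}
For a smooth function $g$ on $\T^2$, with $g_j=\partial_jg$,
\[
(g_1^2-g_2^2)\Delta g=\partial_1\big(\tfrac13g_1^3-g_1g_2^2\big)+\partial_2\big(g_1^2g_2-\tfrac13g_2^3\big).
\]
Integrating this with $g=\Pi_Nh^N$ gives $\sum_{k\in\Lambda}|k|u_{-k}\cN_k(u)=0$. Moreover, $\cN_k$
does not contain the variable $u_k$, and $\overline{\cN_k}=\cN_{-k}$. Together with
$a_k^*=u_k-a_{-k}$, these facts give $\cA^*=-\cA$.

The modes $|k|>N$ are independent reversible Ornstein--Uhlenbeck processes. The modes in $\Lambda$
solve a closed finite-dimensional SDE with polynomial drift and constant non-degenerate noise. It
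does not explode, since by the identity above the drift of $\sum_{k\in\Lambda}|u_k|^2$ is at most
$\sum_{k\in\Lambda}|k|^2$. For $\theta=0$, the generators $-\cS\pm\cA$ of the systems with couplings
$\pm\lambda$ are formally adjoint in $L^2(\PP)$. Hence so are their semigroups killed on leaving a
ball, and, letting the radius tend to infinity, so are the semigroups themselves. This proves
invariance and the reversal statement for $u$. Finally,
\[
z_{t-s}-z_t=-\lambda\int_0^s\cN_0(u_{t-s'})\,\dd s'+B_{t-s}(0)-B_t(0),
\]
and $B(0)$ is independent of $u$.
\end{proof}

In particular, $M$ in \eqref{e:Ito} has moments of all orders and is a martingale.

\subsection{The action of the generator on the Hermite basis}

For a configuration $\alpha$ define
\[
w_0(\alpha)=i\theta,\qquad w_k(\alpha)=|k|\sqrt{\alpha_k}\quad(k\ne0),\qquad
r_\alpha^2=\sum_k|w_k(\alpha)|^2=\theta^2+\sum_{k\neq0}\alpha_k|k|^2 .
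\]
Then $D_k\Phi_\alpha=w_k(\alpha)\Phi_{\alpha-\delta_k}$ and $\cS\Phi_\alpha=\frac12r_\alpha^2\Phi_\alpha$.
For $f=\sum_\alpha f_\alpha\Phi_\alpha$ we use the two dual norms
\[
\|f\|_{\pm}^2=\sum_\alpha r_\alpha^{\pm2}|f_\alpha|^2 .
\]
If $\theta=0$ we omit the empty configuration, that is, we work with polynomials of mean zero.
All the operators below preserve that space. Thus $r_\alpha>0$ always.

\begin{lemma}\label{l:A}
We have $\cA=\cA_+-\cA_+^*+\cA_0$, where
\[
\cA_+=\lambda\sum_{\substack{\ell,m\in\Lambda\\|\ell+m|\le N}}K_{\ell,m}\,a_\ell^*a_m^*D_{\ell+m},
\qquad
\cA_0=2i\theta\lambda\sum_{\ell\in\Lambda}K_{\ell,-\ell}\,a_\ell^*a_\ell .
\]
\end{lemma}

\begin{proof}
Substituting $u_\ell=a_\ell^*+a_{-\ell}$ and using $\sum_\ell K_{\ell,-\ell}=0$, we find that, as a
multiplication operator,
\begin{equation}\label{e:wick}
\cN_k=\sum_{\ell+m=k}K_{\ell,m}\big(a_\ell^*a_m^*+2a_\ell^*a_{-m}+a_{-\ell}a_{-m}\big).
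\end{equation}
So the part of $\cA$ that increases $|\alpha|$ is $\cA_+$, and the part that preserves it is
$\cA_0$. By skew-symmetry, the part that decreases it is $-\cA_+^*$.
\end{proof}

We say that $\alpha\to\beta$ is a \emph{move} if
\[
\beta=\alpha-\delta_k+\delta_\ell+\delta_m\qquad\text{with}\quad
\ell,m\in\Lambda,\quad k=\ell+m,\quad w_k(\alpha)\ne0 .
\]
Since $k\notin\{\ell,m\}$, the unordered pair $\{\ell,m\}$ is determined by $\alpha$ and $\beta$.
The matrix element $A(\beta,\alpha)=\langle\Phi_\beta,\cA_+\Phi_\alpha\rangle$ vanishes unless
$\alpha\to\beta$ is a move. For a move, \eqref{e:ladder} gives
\begin{equation}\label{e:entry}
|A(\beta,\alpha)|\le\lambda(|\alpha|+2)\,|w_k(\alpha)| .
\end{equation}
Moreover, as $|k|\le r_\alpha$ and $|k|^2\le2(|\ell|^2+|m|^2)$,
\begin{equation}\label{e:energy}
r_\beta^2=r_\alpha^2-|k|^2+|\ell|^2+|m|^2\ \ge\ \max\big(|\ell|^2+|m|^2,\ \tfrac12r_\alpha^2\big).
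\end{equation}

The last preliminary is the It\^o trick, with a phase inserted.

\begin{lemma}\label{l:ito}
For $g\in\cP$ let $I_t(g)=\int_0^te^{i\theta(z_s-z_0)}g(u_s)\,\dd s$. Then
\[
\Exp\big[|I_t(g)|^2\big]^{1/2}\lesssim\sqrt t\,\|g\|_- .
\]
If $\theta=0$ and $g$ is a combination of $\Phi_\alpha$ with $|\alpha|=2$, the same bound holds for
$\Exp[|I_t(g)|^4]^{1/4}$.
\end{lemma}

\begin{proof}
Let $f=\cS^{-1}g$. Write \eqref{e:Ito} for the process, and also for its reversal on $[0,t]$, whose
generator is $-\cS-\cA$ and whose martingale we call $\hat M$. Multiply the second identity by
$e^{i\theta(z_t-z_0)}$ and add it to the first. The boundary terms and the terms containing $\cA$
cancel, leaving
\[
2I_t(g)=M_t+e^{i\theta(z_t-z_0)}\hat M_t .
\]
Put $\Gamma=\sum_{|k|\le N}|D_kf|^2$, so that $\EE\Gamma=\|f\|_+^2=4\|g\|_-^2$. By the
Burkholder--Davis--Gundy inequality and stationarity,
$\Exp|I_t(g)|^p\lesssim t^{p/2}\,\EE[\Gamma^{p/2}]$ for $p=2,4$. This proves the first claim. In the
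second case each $D_kf$ is a centred Gaussian variable, so
$\EE[\Gamma^2]^{1/2}\le\sqrt3\,\EE\Gamma$ by Minkowski's inequality.
\end{proof}

\section{The effective diffusion coefficient}\label{s:diff}

\subsection{Sharp and flat moves}

\begin{definition}
A move $\alpha\to\beta$ is \emph{sharp} if $\min(|\ell|,|m|)>r_\alpha$, and \emph{flat} otherwise.
We write $\cA_+=\Ash+\Afl$, where $\Ash$ and $\Afl$ keep the matrix elements of the sharp and of
the flat moves respectively.
\end{definition}

By Lemma~\ref{l:A},
\begin{equation}\label{e:split}
\cL=-\cS+\Ash-(\Ash)^*+\cR,\qquad \cR=\Afl-(\Afl)^*+\cA_0 .
\end{equation}

\begin{lemma}\label{l:flat}
For $f\in\cP_n$, we have $\|\cR f\|_-\le9\lambda(n+2)^2\|f\|_+$.
\end{lemma}

\begin{proof}
Let $|\alpha|\le n$. For each $k$ there are at most $8r_\alpha^2$ flat moves from $\alpha$, since
this bounds the number of $\ell\in\Z_0^2$ with $|\ell|\le r_\alpha$. By \eqref{e:entry} and
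\eqref{e:energy},
\[
\sum_{\beta:\ \alpha\to\beta\text{ flat}}\frac{|A(\beta,\alpha)|^2}{r_\beta^2}
\le\sum_k 8r_\alpha^2\cdot\lambda^2(n+2)^2|w_k(\alpha)|^2\cdot\frac2{r_\alpha^2}
=16\lambda^2(n+2)^2r_\alpha^2 .
\]
A move into $\beta$ is determined by a pair of momenta of $\beta$, so at most $(n+2)^2$ moves end at
a given $\beta$ with $|\beta|\le n+2$. The Cauchy--Schwarz inequality now gives
$\|\Afl f\|_-\le4\lambda(n+2)^2\|f\|_+$. Since $(\Afl)^*$ preserves $\cP_n$, it obeys the same bound
by duality. Finally, $\cA_0$ is diagonal, with entries bounded by
$\lambda|\theta||\alpha|\le\lambda\sqrt n\,r_\alpha^2$, because $|\theta|\le r_\alpha$ and
$|\alpha|\le r_\alpha^2$.
\end{proof}

\begin{lemma}\label{l:forest}
At most one sharp move ends at any given configuration. For a sharp move $\alpha\to\beta$, we have
$\ell\ne m$ and
\begin{equation}\label{e:sharp}
A(\beta,\alpha)=2\lambda K_{\ell,m}w_k(\alpha),\qquad r_\beta^2>2r_\alpha^2 .
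\end{equation}
\end{lemma}

\begin{proof}
All momenta of $\alpha$ have length at most $r_\alpha$. So $\ell$ and $m$ are the two longest momenta
of $\beta$, and $\beta$ determines them, their sum $k$, and $\alpha$. They are distinct because
$|\ell+m|\le r_\alpha<|\ell|$, and neither occurs in $\alpha$. Hence \eqref{e:sharp} follows from
\eqref{e:ladder} and \eqref{e:energy}.
\end{proof}

In particular, the vectors $\Ash\Phi_\alpha$ have disjoint supports in the Hermite basis.

\subsection{The diffusivity at a given scale}

Define
\[
\nu_N(s)=\Big(1+\frac{2\lambda^2}{\pi}\log\frac Ns\Big)^{1/2}\qquad\text{for }1\le s\le N,
\]
and extend it by $\nu_N(1)=\nu$ for $s<1$ and by $\nu_N(N)=1$ for $s>N$. Then $1\le\nu_N\le\nu$, and
$\nu_N'(s)=-\lambda^2/(\pi s\,\nu_N(s))$ on $(1,N)$. Consequently
\begin{equation}\label{e:ode}
\nu_N(\rho)-1=\frac{\lambda^2}{\pi}\int_\rho^N\frac{\dd s}{s\,\nu_N(s)}\quad(1\le\rho\le N),\qquad
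|\nu_N(s)-\nu_N(s')|\le\frac{\lambda^2}{\pi}\Big|\log\frac s{s'}\Big| .
\end{equation}
Let $\cT$ be the diagonal operator with entries
\[
\cT_\alpha=\tfrac12r_\alpha^2\,\nu_N(r_\alpha),
\]
so that $\cS\le\cT\le\nu\cS$. By Lemma~\ref{l:forest}, the operator
\[
\Sigma=(\Ash)^*\,\cT^{-1}\Ash
\]
is \emph{exactly} diagonal. The next lemma says that it is close to $\cT-\cS$.

\begin{lemma}\label{l:sum}
Uniformly in $\alpha$ and $\theta$, the entries of $\Sigma$ satisfy
\[
\Sigma_\alpha=\tfrac12r_\alpha^2\big(\nu_N(r_\alpha)-1+O(\lambda^2)\big).
\]
\end{lemma}

\begin{proof}
If $r_\alpha\ge N$ there is no sharp move from $\alpha$, and $\nu_N(r_\alpha)=1$. So assume
$r_\alpha<N$ and put $\rho=\max(r_\alpha,1)$. By \eqref{e:sharp}, summing over ordered pairs $(\ell,m)$,
\[
\Sigma_\alpha=\frac12\sum_k|w_k(\alpha)|^2\,8\lambda^2\sigma_k,\qquad
\sigma_k=\sum_{\substack{\ell+m=k\\ r_\alpha<|\ell|,|m|\le N}}
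\frac{K_{\ell,m}^2}{r_\beta^2\,\nu_N(r_\beta)},
\]
where $r_\beta$ is given by \eqref{e:energy} and only $|k|\le\rho$ occurs. We claim that
\begin{equation}\label{e:riemann}
\sigma_k=\int_{\rho\le|p|\le N}\varphi(p)\,\dd p+O(1),\qquad
\varphi(p)=\frac{K_{p,-p}^2}{2|p|^2\,\nu_N(|p|)} .
\end{equation}
In polar coordinates $K_{p,-p}=\cos(2\vartheta)/(2\pi)$, so the integral equals
$\frac1{8\pi}\int_\rho^N\frac{\dd s}{s\,\nu_N(s)}$. Hence \eqref{e:riemann} and \eqref{e:ode} give
$8\lambda^2\sigma_k=\nu_N(r_\alpha)-1+O(\lambda^2)$, which is the lemma.

To prove \eqref{e:riemann}, let $G=\{\ell\in\Z^2:4\rho<|\ell|\le N/2\}$, and let $U$ be the union of
the unit squares centred at the points of $G$. Every $\ell\in G$ occurs in $\sigma_k$, and $U$ lies
in the domain of integration. The remaining parts of the sum and of the integral lie in the two annuli
$\{\rho\le|p|\le5\rho\}$ and $\{N/4\le|p|\le N\}$. They contribute $O(1)$, since the summand is at
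most $|\ell|^{-2}$ and $\varphi(p)\le|p|^{-2}$.

Now let $\ell\in G$, and let $p$ lie in the square centred at $\ell$. Then $|p|\ge3\rho$,
$|\ell-p|\le\rho$ and $|m+p|\le2\rho$. Since $K$ is bilinear in the directions of its arguments, and
by \eqref{e:energy} and \eqref{e:ode},
\[
K_{\ell,m}=K_{p,-p}+O\Big(\frac\rho{|p|}\Big),\qquad
\frac{2|p|^2}{r_\beta^2}=1+O\Big(\frac\rho{|p|}\Big),\qquad
\nu_N(r_\beta)=\nu_N(|p|)+O(\lambda^2).
\]
So the summand equals $\varphi(p)+O(\rho|p|^{-3}+\lambda^2|p|^{-2})$. The integral of this error over
$U$ is $O(1+\lambda^2\log N)=O(1)$.
\end{proof}

\section{The generator equation}\label{s:gen}

We now deform each Hermite polynomial into an approximate eigenfunction of $\cL$, with the
eigenvalue that it has for the limiting equation.

\begin{proposition}\label{p:eigen}
Fix $\theta$ and a configuration $\omega$ with $r_\omega>0$, and let $\mu=\frac\nu2r_\omega^2$. For
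all large $N$ there exists $v\in\cP$ such that
\[
\|v-\Phi_\omega\|+\|\cL v+\mu v\|_-\lesssim\lambda ,
\]
with a constant depending only on $\hat\lambda$, $\theta$ and $\omega$.
\end{proposition}

\begin{proof}
Take $N$ so large that $\omega$ is supported in $\Lambda$, and set
\[
v=\sum_{j\ge0}v^{(j)},\qquad v^{(j)}=(\cT^{-1}\Ash)^j\,\Phi_\omega\in\cP_{|\omega|+2j}.
\]
The sum is finite, since a sharp move at least doubles $r_\alpha^2$ and none is possible once
$r_\alpha\ge N$. By construction,
\begin{equation}\label{e:fixed}
v=\Phi_\omega+\cT^{-1}\Ash v .
\end{equation}

\emph{Geometric decay.} By Lemma~\ref{l:sum} and $\cT\le\nu\cS$, for large $N$,
\[
\Sigma\le\cT-\tfrac12\cS\le q^2\,\cT,\qquad q^2=1-\frac1{2\nu}<1 .
\]
Therefore
$\langle v^{(j+1)},\cT v^{(j+1)}\rangle=\langle v^{(j)},\Sigma v^{(j)}\rangle\le
q^2\langle v^{(j)},\cT v^{(j)}\rangle$, and so
\begin{equation}\label{e:decay}
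\|v^{(j)}\|_+\lesssim q^j,\qquad \|v\|_+\lesssim1 .
\end{equation}

\emph{The first term.} By \eqref{e:fixed}, Lemma~\ref{l:forest} and $\cT_\beta\ge|\ell|^2/2$,
\begin{equation}\label{e:L2}
\|v-\Phi_\omega\|^2=\sum_\alpha|v_\alpha|^2\sum_{\beta:\ \alpha\to\beta\text{ sharp}}
\frac{|A(\beta,\alpha)|^2}{\cT_\beta^2}
\lesssim\lambda^2\sum_\alpha r_\alpha^2|v_\alpha|^2\sum_{\ell\in\Z^2_0}\frac1{|\ell|^4}
\lesssim\lambda^2 .
\end{equation}

\emph{The second term.} Equation \eqref{e:fixed} gives $\Ash v=\cT v-\cT_\omega\Phi_\omega$ and
$(\Ash)^*v=(\Ash)^*\Phi_\omega+\Sigma v$. Inserting these into \eqref{e:split}, we obtain
\[
\cL v+\mu v=(\mu v-\cT_\omega\Phi_\omega)+(\cT-\cS-\Sigma)v-(\Ash)^*\Phi_\omega+\cR v .
\]
We bound the four terms in the norm $\|\cdot\|_-$. The first is $O(\lambda)$, because
$|\mu-\cT_\omega|\lesssim\lambda^2$ by \eqref{e:ode}, while
$\|v-\Phi_\omega\|_-\le\|v-\Phi_\omega\|\lesssim\lambda$; here we used that $r_\beta\ge1$ for non-empty
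$\beta$. The second is $O(\lambda^2\|v\|_+)$ by Lemma~\ref{l:sum}. The third is either zero or
$\overline{A(\omega,\alpha)}\,\Phi_\alpha$, for the unique sharp move $\alpha\to\omega$, and so has
norm at most $\lambda$ by \eqref{e:sharp}. For the fourth, Lemma~\ref{l:flat} and \eqref{e:decay} give
\[
\|\cR v\|_-\lesssim\lambda\sum_{j\ge0}(|\omega|+2j+2)^2q^j\lesssim\lambda .\qedhere
\]
\end{proof}

\section{The convergence}\label{s:conv}

\subsection{The semigroup}

For $f\in L^2(\PP)$ define
\[
P^{N,\theta}_tf(u_0)=\Exp\big[e^{i\theta(z_t-z_0)}f(u_t)\,\big|\,u_0\big].
\]
By stationarity this is a contraction of $L^2(\PP)$. Define $P^\theta_t$ in the same way from the
solution of \eqref{e:SHE}. That solution is the one of \eqref{e:AKPZ} with zero coupling, run at
speed $\nu$. Its generator is thus $-\nu\cS$, and
$P_t^\theta\Phi_\omega=e^{-\nu r_\omega^2t/2}\,\Phi_\omega$ for every configuration $\omega$.

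\begin{proposition}\label{p:semigroup}
For all $\theta\in\R$, $T>0$ and every configuration $\omega$,
\[
\sup_{t\le T}\big\|P_t^{N,\theta}\Phi_\omega-P_t^\theta\Phi_\omega\big\|\lesssim(\log N)^{-1/2},
\]
with a constant depending on $\hat\lambda,\theta,T,\omega$. Consequently
$P_t^{N,\theta}f\to P_t^\theta f$ in $L^2(\PP)$ for all $f\in L^2(\PP)$ and $t\ge0$.
\end{proposition}

\begin{proof}
If $r_\omega=0$ there is nothing to prove, and we may assume that $N$ is large. Take $v$ and $\mu$
from Proposition~\ref{p:eigen}, and let $y_t=P_t^{N,\theta}v-e^{-\mu t}v$. Conditioning
\eqref{e:Ito} on $u_0$ gives
\[
y_t=\Exp\big[I_t(\cL v+\mu v)\,\big|\,u_0\big]-\mu\int_0^ty_s\,\dd s .
\]
By Lemma~\ref{l:ito}, the first term has norm $O(\lambda)$ for $t\le T$. Gr\"onwall's lemma yields
$\sup_{t\le T}\|y_t\|\lesssim\lambda$. Replacing $v$ by $\Phi_\omega$ changes $y_t$ by at most
$2\|v-\Phi_\omega\|\lesssim\lambda$ in norm. The last claim follows because the operators are
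contractions and the $\Phi_\omega$ span a dense subspace.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{l:tight}
For $s,t\le T$ and $k\in\Z^2$,
\begin{equation}\label{e:incr}
\Exp\big[|\hat h^N_t(k)-\hat h^N_s(k)|^4\big]^{1/4}\lesssim(1+|k|)\,|t-s|^{1/2},
\end{equation}
with a constant depending on $\hat\lambda$ and $T$. The sequence $(h^N)$ is tight in
$C([0,T],H^{-4}(\T^2))$.
\end{lemma}

\begin{proof}
Take $\theta=0$. By \eqref{e:wick}, for $|k|\le N$ the polynomial $\cN_k$ equals
$\sum_{\ell+m=k}K_{\ell,m}a_\ell^*a_m^*1$, so
\[
\|\lambda\cN_k\|_-^2\lesssim\lambda^2\sum_{\ell\in\Lambda}|\ell|^{-2}\lesssim1 .
\]
The increment in \eqref{e:incr} is the sum of a Brownian increment, of the integral of
$-\frac12|k|u_k$ (absent for $k=0$), and of the integral of $\lambda\cN_k$. The first two satisfy the
bound because $u$ is stationary and Gaussian at fixed times. The third does by Lemma~\ref{l:ito}.
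Minkowski's inequality then gives $\Exp\|h^N_t-h^N_s\|_{H^{-3}}^4\lesssim|t-s|^2$. Since
$h^N_0=\chi\in H^{-3}$ almost surely and $H^{-3}$ embeds compactly in $H^{-4}$, tightness follows from
Kolmogorov's criterion and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:tight}, it suffices to prove convergence of the finite-dimensional distributions.
Let $0=t_0<t_1<\dots<t_n$, and let $\Psi_0,\dots,\Psi_n$ be real trigonometric polynomials. Each
$h^N_t(\Psi_j)$ is the sum of a real multiple of $z_t$ and a real linear function of $u_t$. Hence there
are $\theta_j\in\R$ and functions $f_j$ of modulus one, all independent of $N$, such that
\[
\exp\Big(i\sum_{j=0}^nh^N_{t_j}(\Psi_j)\Big)
=e^{i\theta_0z_0}f_0(u_0)\prod_{j=1}^ne^{i\theta_j(z_{t_j}-z_{t_{j-1}})}f_j(u_{t_j}).
\]
The right-hand sides of \eqref{e:SDE} do not involve $z$. By the Markov property, the expectation of
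this expression is therefore
\[
\Exp\Big[e^{i\theta_0z_0}f_0(u_0)\,
\big(P^{N,\theta_1}_{t_1-t_0}\,f_1\,P^{N,\theta_2}_{t_2-t_1}\,f_2\cdots
P^{N,\theta_n}_{t_n-t_{n-1}}f_n\big)(u_0)\Big],
\]
where $f_1,\dots,f_{n-1}$ act by multiplication. All these operators are contractions of $L^2(\PP)$,
and the law of $(z_0,u_0)$ does not depend on $N$. By Proposition~\ref{p:semigroup}, the expectation
converges to the same expression with $P^{\theta_j}$ in place of $P^{N,\theta_j}$. That is the
corresponding characteristic function of the solution of \eqref{e:SHE}. Thus $h^N\to h$ in law in
$C([0,T],H^{-4}(\T^2))$, and so in $C([0,T],\mathcal D'(\T^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bulk}]
By translation invariance, the integral over $\T^2$ in the definition of $\mathrm D^N_{\rm bulk}$
equals $\Exp[\cN_0(u_r)\cN_0(u_0)]$. Since $u$ is stationary and independent of $B(0)$,
\[
t\,\mathrm D^N_{\rm bulk}(t)=t+\Exp\Big[\Big(\lambda\int_0^t\cN_0(u_s)\,\dd s\Big)^2\Big]
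=\Exp\big[(z_t-z_0)^2\big].
\]
By Theorem~\ref{t:main}, $z_t-z_0$ converges in law to a centred Gaussian variable of variance $\nu t$.
Its fourth moment is bounded by \eqref{e:incr}, so its second moment converges to $\nu t$.
\end{proof}

\end{document}
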